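# A one-page proof of the Jelínek–Klazar theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jelínek and Klazar proved that an additive coloring uses an eventually quasipolynomial number of colors on the lattice points of a dilated rational polytope. We prove this from first principles, with the same period. We represent each color by the lexicographically least *real* combination of vertices that produces it. These representatives split into finitely many disjoint orthants, and each orthant is counted by one binomial coefficient. The same construction gives Ehrhart's theorem for every $n\ge1$ and a multivariate form of the theorem.

## 1. Introduction

Write $\mathbb N=\{0,1,2,\dots\}$. A coloring $\chi:\mathbb N^k\to X$ is *additive* if $\chi(x+y)$ depends only on $\chi(x)$ and $\chi(y)$. The set $X$ may be infinite. A *quasipolynomial of period $m$* is a function given by a polynomial on each residue class modulo $m$.

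**Theorem 1** (Jelínek and Klazar [JK, Theorems 2.1 and 2.8]). *Let $P\subset\mathbb R^k$ be a polytope, and let $m\ge1$ be an integer such that the vertices of $mP$ lie in $\mathbb N^k$. Let $\chi:\mathbb N^k\to X$ be additive. Then*
$$f(n)=|\chi(nP\cap\mathbb Z^k)|$$
*agrees for all large $n$ with a quasipolynomial of period $m$. In particular, it is eventually a polynomial when $P$ is a lattice polytope.*

For injective $\chi$, this is the theorem of Ehrhart and Macdonald [E, M], restricted to large $n$. For the unit simplex, it is Khovanskii's theorem [K1, K2] on sumsets in commutative semigroups.

### Previous proofs

Jelínek and Klazar use Carathéodory's theorem to write $nP\cap\mathbb Z^k$ as an iterated sumset plus a fixed set. They then apply Khovanskii's theorem for such sums in the semigroup of colors. They prove that theorem by the method of Nathanson and Ruzsa [NR], using lexicographic representatives, Dickson's lemma and inclusion–exclusion, and they finish with rational power series.

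Khovanskii's algebraic method [K1] also adapts to Theorem 1. The pairs (dilation, color) form a basis of a graded module, which is finitely generated by the argument of Gordan's lemma. This route is short to describe, but it leaves the main work to Hilbert's basis theorem and the Hilbert–Serre theorem.

Later work on sumsets includes a matroid generalization by Fornasiero and Kaplan [FK] and effective thresholds in $\mathbb Z^d$ by Granville, Smith and Walker [GSW]. Both use Dickson's lemma, followed by generating functions and inclusion–exclusion respectively. Sam [S] and Sam and Woods [SW] give elementary proofs of Ehrhart's theorem, without colors. The proof in [JK] is the simplest earlier combinatorial proof of the full Theorem 1 that I know.

### What is new

The contribution is the proof in Section 2. It makes the lexicographic choice among **real** coefficient vectors, before any rounding. This one choice selects both a lattice point of each color and a way of writing that point in terms of the vertices. No reduction to sumsets is then needed, and rational polytopes need no separate argument.

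| In [JK] | Here |
|---|---|
| Lexicographic representatives (Corollary 2.3) | Kept, over the reals (Steps 1 and 2) |
| Carathéodory's theorem, two geometric lemmas (2.6, 2.7) and a sumset theorem (2.5) | Taking fractional parts (Step 3) |
| Dickson's lemma and inclusion–exclusion (Theorem 2.2) | One induction on dimension (Step 4) |
| Multivariate power series (Lemmas 1.6, 1.7) | Stars and bars (Step 5) |

The proof uses only two outside facts: a continuous function attains its minimum on a nonempty compact set, and the stars-and-bars formula.

Several ingredients are classical. Step 2 is the observation used for integer vectors in [NR] and [JK]. Fractional parts are standard in Gordan's lemma and in Ehrhart theory. Partitions of the kind built in Step 4 go back to Riquier and Janet ([J]; see [IM]) and are now called Stanley decompositions. Without colors, optimal real representations are a familiar way to describe regular triangulations [St, Chapter 8].

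## 2. Proof of Theorem 1

Let $v_1,\dots,v_r\in\mathbb N^k$ be the vertices of $mP$. For $\lambda\in\mathbb R^r$ put
$$x(\lambda)=\sum_i\lambda_iv_i,\qquad \ell(\lambda)=m\sum_i\lambda_i .$$
By the definition of a convex hull, $nP=\{x(\lambda):\lambda\ge0,\ \ell(\lambda)=n\}$.

Call $\lambda\in\mathbb R_{\ge0}^r$ a *weight* if $x(\lambda)\in\mathbb Z^k$ and $\ell(\lambda)\in\mathbb Z$. Its *level* is $\ell(\lambda)$ and its *color* is $\chi(x(\lambda))$. Adding an integer vector to a weight gives a weight, provided the result is nonnegative.

An *orthant* is a set $w+\mathbb N^I$, where $w\in\mathbb R^r$, $I\subseteq\{1,\dots,r\}$, and $\mathbb N^I$ consists of the vectors of $\mathbb N^r$ that vanish outside $I$.

**Step 1. Choose representatives.** The weights of a given level $n$ and a given color form a compact set, because $nP$ has only finitely many lattice points. If this set is nonempty, it has a lexicographically least element: minimize $\lambda_1$, then $\lambda_2$, and so on. Let $S$ be the set of all these least weights. Then $S$ has exactly $f(n)$ elements of level $n$.

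**Step 2. If $\lambda$ is a weight outside $S$ and $a\in\mathbb N^r$, then $\lambda+a\notin S$.** Some weight $\mu<_{\rm lex}\lambda$ has the same level and color as $\lambda$. Then $\mu+a<_{\rm lex}\lambda+a$. These two weights have the same level and, by additivity, the same color.

**Step 3. Finitely many disjoint orthants of weights cover $S$.** If $\lambda\in S$, its coordinatewise fractional part $\beta=\lambda-\lfloor\lambda\rfloor$ is a weight, and $\beta\in S$ by Step 2. So $S$ is covered by the disjoint orthants $\beta+\mathbb N^r$ with $\beta\in S\cap[0,1)^r$. Each such $\beta$ has level less than $mr$, so there are at most $f(0)+\dots+f(mr-1)$ of them.

**Step 4. If $O=w+\mathbb N^I$ is an orthant of weights, then $S\cap O$ is a finite disjoint union of orthants.** We use induction on $|I|$. If $O\subseteq S$, we are done. Otherwise pick $u\in O\setminus S$.

By Step 2, no $\lambda\in S\cap O$ satisfies $\lambda\ge u$ coordinatewise. So each $\lambda\in S\cap O$ has a first index $i$ with $\lambda_i<u_i$. Here $i\in I$, and $c=\lambda_i$ is one of the finitely many numbers $w_i,w_i+1,\dots,u_i-1$. The points of $O$ with a given pair $(i,c)$ form the orthant
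$$(u_1,\dots,u_{i-1},\,c,\,w_{i+1},\dots,w_r)+\mathbb N^{I\setminus\{i\}} .$$
These finitely many orthants are disjoint and cover $S\cap O$. Apply the induction hypothesis to each. (If $I=\emptyset$, there are none, and $S\cap O$ is empty.)

**Step 5. Count.** By Steps 3 and 4, $S$ is a finite disjoint union of orthants $w+\mathbb N^I$. Those with $I=\emptyset$ are single points and contribute nothing for large $n$. Suppose that $s=|I|\ge1$ and $n\ge\ell(w)$. The points of level $n$ in $w+\mathbb N^I$ correspond to the vectors in $\mathbb N^I$ with coordinate sum $t=(n-\ell(w))/m$. Their number is
$$\binom{t+s-1}{s-1}=\frac{(t+1)(t+2)\cdots(t+s-1)}{(s-1)!}\tag{1}$$
if $n\equiv\ell(w)\pmod m$, and zero otherwise. This is a quasipolynomial in $n$ of period $m$. Summing over the orthants proves the theorem. ∎

**Example.** Let $P$ have vertices $v_1=(2,0)$, $v_2=(0,0)$, $v_3=(0,1)$. Take $m=1$ and $\chi(x,y)=x+3y$. Two weights have the same level and color exactly when they differ by an integer multiple of $(-\frac32,\frac12,1)$. So a weight lies in $S$ exactly when $\lambda_1<\frac32$. Hence
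$$S=\{(0,0,0),\ (\tfrac12,\tfrac12,0),\ (1,0,0)\}+\mathbb N^{\{2,3\}},$$
and $f(n)=(n+1)+n+n=3n+1$.

The remaining sections give by-products. They are not needed for Theorem 1.

## 3. Ehrhart's theorem for every dilation

The restriction to large $n$ in Theorem 1 is necessary. For $P=[0,1]$ and $\chi(x)=\min(x,N)$, we have $f(n)=\min(n,N)+1$. For injective $\chi$ the restriction is unnecessary, although the argument in [JK] does not remove it. Our representatives do.

**Corollary 2** (Ehrhart, Macdonald). *If $mP\subset\mathbb R^k$ is a lattice polytope, then $|nP\cap\mathbb Z^k|$ is given for all $n\ge1$ by a quasipolynomial of period $m$.*

*Proof.* Translate $P$ by an integer vector into $\mathbb R^k_{\ge0}$, and take $\chi(x)=x$ in Section 2.

We claim that whether a weight lies in $S$ depends only on its support. Let $\lambda,\lambda'$ be weights with the same support, and suppose $\lambda\notin S$. Choose a weight $\mu<_{\rm lex}\lambda$ with the same values of $x$ and $\ell$. For small $\varepsilon>0$, the vector $\lambda'+\varepsilon(\mu-\lambda)$ is nonnegative, since its coordinates outside the common support are $\varepsilon\mu_i$. It has the same values of $x$ and $\ell$ as $\lambda'$ and is lexicographically smaller. So $\lambda'\notin S$, which proves the claim.

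Now reduce each positive coordinate of a weight modulo $1$ into $(0,1]$. By the claim,
$$S=\bigsqcup_{w\in S\cap[0,1]^r}\bigl(w+\mathbb N^{\operatorname{supp}w}\bigr).$$
The union is finite because $\ell(w)\le mr$. The term $w=0$ contributes only at level $0$.

For any other $w$, put $s=|\operatorname{supp}w|$. Then $\ell(w)\le ms$, so $t=(n-\ell(w))/m>-s$ whenever $n\ge1$. The polynomial in (1) vanishes at the integers $t$ with $-s<t<0$, where the true count is also zero. The count in Step 5 is therefore valid for every $n\ge1$. ∎

## 4. Several polytopes

Jelínek and Klazar ask for a multivariate generalization of Theorem 1 [JK, Section 3]. The same proof gives one for Minkowski sums, under a weaker hypothesis on $\chi$.

Let $P_1,\dots,P_d\subset\mathbb R^k$ be nonempty polytopes, and let $m_j\ge1$ be integers such that each $m_jP_j$ is a lattice polytope. Let $Q\subset\mathbb R^k$ be any compact set. For $\mathbf n\in\mathbb N^d$ put
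$$L_{\mathbf n}=(Q+n_1P_1+\dots+n_dP_d)\cap\mathbb Z^k .$$

**Theorem 3.** *Let $\chi$ be a coloring of $\bigcup_{\mathbf n}L_{\mathbf n}$ such that*
$$\chi(y)=\chi(z)\ \Longrightarrow\ \chi(y+v)=\chi(z+v)\tag{2}$$
*for every vertex $v$ of every $m_jP_j$. Then, on all of $\mathbb N^d$, the function $|\chi(L_{\mathbf n})|$ is a finite sum of products $g_1(n_1)\cdots g_d(n_d)$, where each $g_j$ is eventually a quasipolynomial of period $m_j$.*

*Proof.* List the vertices of $m_jP_j$ as $(v_i)_{i\in J_j}$, where $J_1,\dots,J_d$ partition $\{1,\dots,r\}$. A weight is now a pair $(\lambda,q)\in\mathbb R^r_{\ge0}\times Q$ for which
$$x=q+\sum_i\lambda_iv_i\in\mathbb Z^k\qquad\text{and}\qquad \ell_j=m_j\sum_{i\in J_j}\lambda_i\in\mathbb Z\quad(1\le j\le d).$$
Its level is $(\ell_1,\dots,\ell_d)$ and its color is $\chi(x)$. The weights of level $\mathbf n$ produce exactly the points $x\in L_{\mathbf n}$. Order weights lexicographically in $\mathbb R^{r+k}$. Adding $a\in\mathbb N^r$ and taking fractional parts both act on $\lambda$ alone.

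Step 1 holds because $Q$ is compact and $L_{\mathbf n}$ is finite. Step 2 follows by repeated use of (2). In Step 3, a fractional part has $\ell_j<m_jr$ for every $j$, so again only finitely many levels occur. Step 4 is unchanged, since $q$ is constant on an orthant.

Thus the least weights form a finite disjoint union of orthants $w+\mathbb N^I$. The number of points of level $\mathbf n$ in such an orthant is
$$\prod_{j=1}^d\ \#\Bigl\{a\in\mathbb N^{I\cap J_j}:\ m_j\sum_i a_i=n_j-\ell_j(w)\Bigr\}.$$
Step 5 applies to each factor. ∎

Suppose all $m_j=1$, and choose $c$ beyond the thresholds of all the finitely many factors. If the variables not exceeding $c$ are fixed, then $|\chi(L_{\mathbf n})|$ is a polynomial in the remaining variables. This is what [JK] call *strongly eventually polynomial*. The other two results announced in their abstract are now special cases.

**Corollary 4** ([JK, Theorems 2.12 and 2.10]).

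(a) *Let $\varphi_1,\dots,\varphi_r$ be commuting maps of a set $X$ to itself, let $B\subseteq X$ be finite, and let $J_1,\dots,J_d$ partition $\{1,\dots,r\}$ into nonempty blocks. Then*
$$\Bigl|\Bigl\{\varphi_1^{a_1}\cdots\varphi_r^{a_r}(b):\ b\in B,\ a\in\mathbb N^r,\ \sum_{i\in J_j}a_i=n_j\text{ for all }j\Bigr\}\Bigr|$$
*is strongly eventually polynomial in $\mathbf n$.*

(b) *For finite nonempty subsets $A_1,\dots,A_d$ of a commutative semigroup, so is $|n_1*A_1+\dots+n_d*A_d|$, where $n*A$ denotes the $n$-fold sumset.*

*Proof.* (a) Write $B=\{b_1,\dots,b_h\}$, and let $e_1,\dots,e_{r+1}$ be the standard basis of $\mathbb R^{r+1}$. Apply Theorem 3 with $m_j=1$ and
$$P_j=\operatorname{conv}\{e_i:i\in J_j\},\qquad Q=\{e_{r+1},2e_{r+1},\dots,he_{r+1}\},\qquad \chi(a,t)=\varphi_1^{a_1}\cdots\varphi_r^{a_r}(b_t).$$
The set in (a) is $\chi(L_{\mathbf n})$. Condition (2) holds because $\chi(y+e_i)=\varphi_i(\chi(y))$ for $i\le r$.

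(b) Adjoin a neutral element $0$ if necessary. In (a), take $B=\{0\}$ and let the $j$th block consist of the translations by the elements of $A_j$. ∎
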